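\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,booktabs}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\hol}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Rigid Product Quotients in Arbitrary Dimension]{Rigid Product Quotient Varieties of Kodaira Dimension 0 in Arbitrary Dimension}
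\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every dimension $n\geq 3$, the quotients of a product of elliptic curves by a rigid diagonal action which is faithful on each factor. The classification is up to biholomorphism and up to homeomorphism, and every quotient is shown to have a rigid resolution. This completes work of Bauer and Gleissner in dimensions $3$ and $4$. For free actions we then remove the faithfulness assumption: we characterize the acting groups, and determine their orders, the holonomy groups and the possible collections of factors. The harmonic elliptic curve occurs exactly from dimension $6$ on. It needs a group of order at least $128$, and the minimal case consists of two sixfolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact complex manifold $X$ is \emph{infinitesimally rigid} if $H^1(X,\Theta_X)=0$, where $\Theta_X$ is the tangent sheaf. No surface of Kodaira dimension $0$ has this property \cite{BC}. In each higher dimension there are examples, due to Beauville \cite{Bea} and to Bauer and Catanese \cite{BC}, which are built from group actions of the following kind.

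\begin{definition}
Let a finite group $G$ act holomorphically on each of the elliptic curves $E_1,\ldots,E_n$. The resulting action on $Y=E_1\times\ldots\times E_n$ is called \emph{diagonal}. It is \emph{rigid} if $H^1(Y,\Theta_Y)^G=0$, and \emph{factorwise faithful} if $G$ acts faithfully on every $E_j$.

We write $\chi_j\colon G\to\CC^*$ for the linear part of the action on $E_j$. The image $Q$ of $(\chi_1,\ldots,\chi_n)\colon G\to(\CC^*)^n$ is the \emph{holonomy group}.
\end{definition}

For a rigid action each $\chi_j$ has order $d=3,4$ or $6$. The curve $E_j$ is then $\CC/\ZZ[\zeta_d]$, which is the Fermat curve for $d=3,6$ and the harmonic curve for $d=4$. The simplest quotients are
\[
X_{n,d}:=(\CC/\ZZ[\zeta_d])^n/\langle\zeta_d\cdot\Id\rangle .
\]
Bauer and Gleissner \cite{BG21} began the classification, under the standing assumption that the action is factorwise faithful. In this case $d$ depends only on $G$. They singled out four \emph{exceptional groups}: $\ZZ_3^2$ and the Heisenberg group $\He(3)$ of order $27$, for which $d=3$, and $\ZZ_2\times\ZZ_4$ and $\ZZ_2^2\rtimes\ZZ_4$, for which $d=4$.

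\begin{theorem}[{\cite[Theorems 1.4, 1.5, 1.7]{BG21}}]\label{old}
For rigid, factorwise faithful diagonal actions the following holds.
\begin{enumerate}
\item If the action is free, then $n\geq4$, all $E_j$ are Fermat curves, and $G$ is $\ZZ_3^2$ or $\He(3)$.
\item If $G$ is not exceptional, the quotient is one of the $X_{n,d}$.
\item Each of $\ZZ_3^2$ and $\He(3)$ gives four quotients of dimension $3$ and one smooth quotient of dimension $4$.
\end{enumerate}
\end{theorem}

Part (3) was obtained by computer. Later work passed from products to arbitrary complex tori, in the same two dimensions: Demleitner and Gleissner \cite{DG} classified the rigid free quotients of dimension $4$, and Gleissner and Kotonski \cite{GK} the rigid threefolds with isolated canonical singularities. Ruhland \cite{Ruh} constructed free rigid actions of elementary abelian $3$-groups of higher rank on products of elliptic curves. These are not factorwise faithful.

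We improve Theorem \ref{old} in two ways. First, we complete the classification for all groups and all dimensions. We shall see that for each character $\chi$ of order $d$ of an exceptional group $G$, there is a unique elliptic curve $E_\chi$ with a faithful $G$-action of linear part $\chi$. We write the character group of $G$ additively, and fix two characters $u,v$ of order $d$ which generate it.

\begin{theorem}\label{A}
Let $n\geq3$. Every $n$-dimensional quotient $X$ by a rigid, factorwise faithful diagonal action is biholomorphic to exactly one of the following: $X_{n,3}$, $X_{n,4}$, $X_{n,6}$, or a quotient $Y/G$ from the table, where the exponents are positive and have sum $n$. All of these occur.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{clll}
\toprule
type & $G$ & $Y$ & normalization\\
\midrule
{\rm I} & $\ZZ_3^2$, $\He(3)$ & $E_u^a\times E_v^b$ & $a\geq b$\\
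{\rm II} & $\ZZ_3^2$, $\He(3)$ & $E_u^a\times E_v^b\times E_{-u-v}^c$ & $a\geq b\geq c$\\
{\rm III} & $\ZZ_3^2$, $\He(3)$ & $E_u^a\times E_v^b\times E_{u+v}^c$ & $a\geq b$\\
{\rm IV} & $\ZZ_3^2$, $\He(3)$ & $E_u^a\times E_v^b\times E_{-u-v}^c\times E_{u-v}^e$ & $(a,b,c)$ up to rotation\\
{\rm V} & $\ZZ_2\times\ZZ_4$, $\ZZ_2^2\rtimes\ZZ_4$ & $E_u^a\times E_v^b$ & $a\geq b$\\
\bottomrule
\end{tabular}
\end{center}
Moreover:
\begin{enumerate}
\item Two quotients from the table are homeomorphic if and only if they have the same group $G$ and the same exponents up to order. Each $X_{n,d}$ is homeomorphic to no other quotient in the list.
\item $X$ is smooth if and only if it has type {\rm IV}.
\item $X$ has a projective resolution $\widehat X$ with $H^1(\widehat X,\Theta_{\widehat X})=0$. Its Kodaira dimension is $0$ if $n\geq d$, and $-\infty$ otherwise.
\end{enumerate}
\end{theorem}

The singularities are listed in Proposition \ref{sing}. Let $p_k(n)$ be the number of partitions of $n$ into exactly $k$ parts, and put
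\[
c(n):=\frac13\left(\binom{n-1}{3}+2\left\lfloor\frac{n-1}{3}\right\rfloor\right).
\]

\begin{corollary}\label{count}
In dimension $n\geq3$ there are exactly
\[
3+2\big(\lfloor n^2/4\rfloor+\lfloor n/2\rfloor+p_3(n)+c(n)\big)
\]
such quotients. They form $3+2\big(2\lfloor n/2\rfloor+p_3(n)+p_4(n)\big)$ homeomorphism classes. Exactly $2c(n)$ of them are smooth, and these form $2p_4(n)$ diffeomorphism classes.
\end{corollary}

\begin{center}\small
\begin{tabular}{l|rrrrrr}
$n$ & 3&4&5&6&7&8\\ \hline
quotients & 11&19&27&41&57&79\\
\quad up to homeomorphism & 9&15&17&25&29&39\\
smooth quotients & 0&2&4&8&16&26\\
\quad up to diffeomorphism & 0&2&2&4&6&10
\end{tabular}
\end{center}

Second, we find the form that Theorem \ref{old} (1) takes when nothing is assumed about the kernels of the actions on the factors. For a character $\chi$ of a finite group $G$ with kernel $K$, let $N_\chi\leq K$ be the subgroup generated by $[K,K]$ and all $g^{\ord\chi(g)}$ with $g\in G\setminus K$.

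\begin{theorem}\label{B}
Consider all free rigid diagonal actions of finite groups $G$ on products of $n\geq 1$ elliptic curves. Let $n_d$ be the number of indices $j$ for which $\chi_j$ has order $d$.
\begin{enumerate}
\item A non-zero triple $(n_3,n_4,n_6)$ occurs if and only if
\[
n_3\notin\{1,2,3\},\qquad n_4\notin\{1,2,3,4,5\},\qquad\text{and}\quad n_6=0\ \text{ if }\ n_3n_4=0.
\]
\item The holonomy groups which occur are exactly the non-trivial groups $\ZZ_3^k\times\ZZ_4^a\times\ZZ_2^b$ with $k\neq1$, and with $a\geq2$ or $a=b=0$.
\item The orders $|G|$ which occur are exactly the numbers $9r$, $128s$ and $1152rs$, where $r$ is a positive integer of the form $x^2+xy+y^2$ and $s$ is a positive sum of two squares.
\item A group $G\neq1$ occurs if and only if each element of prime order lies in $\ker\chi\setminus N_\chi$ for some character $\chi$ of order $3$, $4$ or $6$. A group of odd order occurs if and only if it maps onto $\ZZ_3^2$ and is a subdirect product of groups $(\ZZ[\zeta_3]/\beta)\rtimes\langle\zeta_3\rangle$.
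\end{enumerate}
\end{theorem}

Thus the bound $n\geq4$ always holds, but the Fermat curve is forced only for $n\leq5$. The harmonic curve appears exactly from dimension $6$ on, both curves together from dimension $10$ on, and linear parts of order $6$ from dimension $11$ on. The smallest harmonic case is a counterpart of the two fourfolds in Theorem \ref{old}.

\begin{theorem}\label{C}
Exactly one group of order $128$ has a free rigid diagonal action on a product of elliptic curves. In dimension $6$ it gives exactly two quotients up to biholomorphism. They are diffeomorphic and have holonomy group $\ZZ_4^2$.
\end{theorem}

\begin{rem}
Theorem \ref{B} does not list the manifolds themselves. Their number grows at least like $3^{n^2/8-O(n\log n)}$ (Remark \ref{many}), whereas the list in Theorem \ref{A} has cubic growth. We also do not determine the least dimension for each individual holonomy group.
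\end{rem}

The paper is organized as follows. Section 2 collects general facts on diagonal actions. In Section 3 we show that a faithful action of an exceptional group is determined by its character. This replaces the computer calculations of \cite{BG21}. Section 4 contains the proof of Theorem \ref{A}, and Section 5 those of Theorems \ref{B} and \ref{C}.

\section{Rigid group actions on products of elliptic curves}

Let $G$ act diagonally on $Y=E_1\times\ldots\times E_n$. As a representation, $H^1(Y,\Theta_Y)=H^0(Y,\Theta_Y)\otimes H^1(Y,\hol_Y)$ is the sum of the characters $\chi_j\chi_k$. This gives the criterion of \cite[Section 3]{BG21}:
\begin{equation}\label{rigid}
\text{the action is rigid}\iff\chi_j\neq\overline{\chi_k}\quad\text{for all }1\leq j,k\leq n.
\end{equation}

\begin{rem}\label{basic}
1) An element of $G$ has no fixed point on $Y$ if and only if it acts on some factor as a non-zero translation.

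2) Replacing $E_j$ by the complex conjugate curve replaces $\chi_j$ by $\overline{\chi_j}$ and does not change the differentiable action. Suppose that all $\chi_j$ have order at least $3$. By conjugating suitable factors we can arrange that at most one character of each pair $\{\chi,\overline\chi\}$ occurs. The action is then rigid.

3) The subgroup $K_0:=\bigcap_j\ker\chi_j$ acts by translations. Hence $T:=Y/K_0=\CC^n/\Lambda$ is a complex torus, and $Y/G=T/Q$. The group $Q$ acts on $T$ without translations. Its lifts to $\CC^n$ form a crystallographic group $\Gamma$ with translation lattice $\Lambda$ and $\Gamma/\Lambda=Q$.
\end{rem}

We distinguish quotients by means of $\Gamma$, following \cite[Section 5]{BG21}. The next statement is known, see \cite[Section 2]{GK}; we recall the argument.

\begin{proposition}\label{lift}
Let $X=T/Q$ and $X'=T'/Q'$ be as above, with $n\geq2$, and assume that only finitely many points have a non-trivial stabilizer. If $X$ and $X'$ are homeomorphic, there are an isomorphism $\varphi\colon Q\to Q'$ and a $\varphi$-equivariant $\RR$-linear automorphism $L$ of $\CC^n$ with $L\Lambda=\Lambda'$. If they are biholomorphic, $L$ can be chosen $\CC$-linear.
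\end{proposition}

\begin{proof}
The local fundamental group at a point of $X$ is the corresponding stabilizer. So a homeomorphism preserves the smooth loci. The universal cover of the smooth locus of $X$ is the complement of a discrete subset of $\CC^n$, with deck group $\Gamma$. Thus $\Gamma\simeq\Gamma'$. By Bieberbach's first theorem \cite[Chapter I]{Cha}, $\Lambda$ is the largest abelian normal subgroup of $\Gamma$, so it is mapped onto $\Lambda'$. This yields $\varphi$ and $L$.

A biholomorphism lifts to the universal covers of the smooth loci, and the lift $F$ extends to $\CC^n$ by Hartogs' theorem. It satisfies $F(z+\lambda)=F(z)+L\lambda$ for $\lambda\in\Lambda$. Its derivative is periodic, hence constant and equal to $L$.
\end{proof}

\section{Faithful rigid actions on elliptic curves}

For $d\in\{3,4,6\}$ we put $R:=\ZZ[\zeta_d]$, $\mu_d:=\langle\zeta_d\rangle$ and $\theta:=1-\zeta_d$. The ring $R$ is a principal ideal domain, and $R/\theta$ has $3$, $2$ or $1$ elements, respectively.

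Let $G$ act faithfully on an elliptic curve $E$, with linear part $\chi$ of order $d$. An element $t$ with $\chi(t)=\zeta_d$ has a fixed point, which we take as origin. Then $E\simeq\CC/R$, and $A:=\ker\chi$ is a finite $R$-submodule of $E$. So $A=\beta^{-1}R/R\simeq R/\beta$ for some $0\neq\beta\in R$, and
\begin{equation}\label{shape}
G=A\rtimes\mu_d,\qquad[G,G]=\theta A,\qquad G^{ab}=A/\theta A\times\mu_d .
\end{equation}
In particular $d$ is the exponent of $G^{ab}$. An element $g\notin A$ is a rotation about a fixed point, so $\ord g=\ord\chi(g)$. The exceptional groups are the groups $(R/\theta^k)\rtimes\mu_d$ with $d\in\{3,4\}$ and $k\in\{1,2\}$.

The following is \cite[Proposition 4.4]{BG21}. We include a short direct proof.

\begin{lemma}\label{exc}
If $G$ has two faithful rigid actions on elliptic curves whose translation subgroups $A$ and $A'$ differ, then $G$ is exceptional.
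\end{lemma}

\begin{proof}
Both $A$ and $A'$ have index $d$ and contain $\theta A$. Hence $\theta A\neq A$, so $A\neq0$ and $d\in\{3,4\}$. An element $g\in A'\setminus A$ centralizes $\theta A$, that is, $(\chi(g)-1)\theta A=0$. If $\chi(g)\neq-1$, this says that $\theta^2A=0$, as required. If $\chi(g)=-1$, then $d=4$ and $\theta^3A=0$. In the case $A\simeq R/\theta^3$ the group $A'$ would contain $\theta A\times\langle g\rangle\simeq\ZZ_2^3$, which does not embed in an elliptic curve. So again $\theta^2A=0$.
\end{proof}

\begin{proposition}\label{unique}
Let $G$ be an exceptional group.
\begin{enumerate}
\item The map $\Aut(G)\to\Aut(G^{ab})$ is surjective.
\item For each character $\chi$ of order $d$ there is, up to equivariant biholomorphism, exactly one elliptic curve $E_\chi$ with a faithful $G$-action of linear part $\chi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume that $G$ is not abelian. Since $G$ is nilpotent, it suffices to lift each automorphism of $G^{ab}$ to an endomorphism of $G$. This is possible for $\He(3)$, which is the free group of exponent $3$ and class $2$ on two generators. The group $(\ZZ[i]/2)\rtimes\mu_4$ has the presentation
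\[
\langle t,a\mid t^4=a^2=1,\ [a,t]\text{ central}\rangle,
\]
because it satisfies these relations and they define a group of order at most $16$. Each element of its abelianization lifts to an element of the same order. So the prescribed images of $t$ and $a$ have lifts which satisfy the relations.

(2) The group $\Aut(G^{ab})$ is transitive on the characters of order $d$, so existence follows from (1). For uniqueness fix $t\in G$ with $\chi(t)=\zeta_d$. Conjugation by $t$ makes $A=\ker\chi$ an $R$-module, of order $|R/\theta^k|$ with $k\leq2$. As above, we may assume that $t$ acts on $\CC/R$ as multiplication by $\zeta_d$. The action is then given by an $R$-isomorphism $A\to\theta^{-k}R/R$. Two such isomorphisms differ by a unit of $R/\theta^k$. The six units of $\ZZ[\zeta_3]/3$ and the two units of $\ZZ[i]/2$ all come from $R^*$, and so do the units of $R/\theta$. Hence multiplication by a suitable element of $R^*$ intertwines the two actions.
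\end{proof}

\section{Classifying rigid diagonal actions which are faithful on each factor}

In this section $n\geq3$, and all diagonal actions are rigid and factorwise faithful. By Remark \ref{basic} (1), a non-trivial element of $Q$ with eigenvalue $1$ has no fixed point on $T$. An element $g$ without eigenvalue $1$ has $|\det(\Id-g)|^2$ fixed points. In particular Proposition \ref{lift} applies. The stabilizers are cyclic, since they act faithfully on the first coordinate.

\subsection{Biholomorphism and homeomorphism classes}

Suppose that all $\chi_j$ are equal. Then $Q$ is generated by an element with linear part $\zeta_d\cdot\Id$, which has a fixed point, and $\Lambda$ is a free $R$-module. Hence $Y/G\simeq X_{n,d}$, as observed in \cite{BG21}.

Suppose that they are not all equal. Characters of order $d$ with the same kernel are equal or conjugate. So \eqref{rigid} and Lemma \ref{exc} show that $G$ is exceptional, and the quotient is
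\[
X(G;\chi_1,\ldots,\chi_n):=(E_{\chi_1}\times\ldots\times E_{\chi_n})/G .
\]
Here $G^{ab}$ is $\ZZ_3^2$ or $\ZZ_2\times\ZZ_4$. Any two characters of order $d$ which are neither equal nor conjugate generate the character group. Therefore $Q=G^{ab}$ and $K_0=[G,G]$.

\begin{proposition}\label{criterion}
Let $X=X(G;\chi_1,\ldots,\chi_n)$ and $X'=X(G';\chi'_1,\ldots,\chi'_n)$, where neither tuple of characters is constant.
\begin{enumerate}
\item $X$ and $X'$ are biholomorphic if and only if there is an isomorphism $\alpha\colon G\to G'$ such that, after renumbering, $\chi'_j\circ\alpha=\chi_j$ for all $j$.
\item They are homeomorphic if and only if the same holds with $\chi'_j\circ\alpha\in\{\chi_j,\overline{\chi_j}\}$. They are then diffeomorphic as orbifolds.
\end{enumerate}
\end{proposition}

\begin{proof}
The conditions are sufficient by Proposition \ref{unique} (2), which also shows that $E_{\overline\chi}$ is the complex conjugate of $E_\chi$.

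For the converse we recover $G$ from the $Q$-module $\Lambda$. Let $\CC^n=V_1\oplus\ldots\oplus V_s$ be the decomposition into isotypic components over $\RR$. By \eqref{rigid}, each $V_l$ is the sum of the coordinate axes belonging to one character, and so $s\geq2$. Let $\Lambda_0$ be the lattice of $Y$, so that $\Lambda/\Lambda_0=K_0$. A vector in $\Lambda\cap V_l$ defines an element of $K_0$ which acts trivially on some factor, and which is therefore trivial. Hence $\bigoplus_l(\Lambda\cap V_l)=\Lambda_0$, and
\[
\Big[\Lambda:\bigoplus_l(\Lambda\cap V_l)\Big]=\big|[G,G]\big|.
\]
An exceptional group is determined by its abelianization and this number.

If $X$ and $X'$ are homeomorphic, Proposition \ref{lift} now gives $G\simeq G'$. By Proposition \ref{unique} (1), the isomorphism $\varphi\colon G^{ab}\to G'^{\,ab}$ lifts to an isomorphism $\alpha$. The map $L$ identifies $\bigoplus\chi_j$ with $\bigoplus\chi'_j\circ\alpha$ as real representations, and as complex representations in the biholomorphic case. This is the assertion.
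\end{proof}

\begin{proof}[Proof of the list and of part (1) in Theorem \ref{A}]
By Proposition \ref{lift}, the holonomy group separates the $X_{n,d}$ from each other and from the remaining quotients. For the latter we have to find the orbits of $\Aut(G^{ab})$ on the multisets of $n$ characters of order $d$ whose support $\Sigma$ has at least two elements and satisfies $\Sigma\cap-\Sigma=\emptyset$.

\underline{$d=4$}: the characters of order $4$ are $\pm u,\pm v$, so $|\Sigma|=2$. Each ordered pair $(u',v')$ of such characters with $u'\neq\pm v'$ generates the character group, with defining relations $4u'=0$ and $2u'=2v'$. So the automorphisms are transitive on these pairs. This gives type V, together with (1) for this type.

\underline{$d=3$}: here $\GL_2(\FF_3)$ acts on $\FF_3^2$, and $\Sigma$ contains at most one vector from each of the four lines.

If $|\Sigma|=2$, then $\Sigma$ is a basis. This gives type I.

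If $|\Sigma|=3$, its elements satisfy a linear relation with coefficients $\pm1$, unique up to sign. Either their sum is zero, or exactly one of them is the sum of the other two. Thus $\Sigma$ is equivalent to $\{u,v,-u-v\}$, with stabilizer $\mathfrak S_3$, or to $\{u,v,u+v\}$, whose stabilizer only exchanges $u$ and $v$. This gives types II and III.

If $|\Sigma|=4$, there are $16$ possible sets. The set $\{u,v,-u-v,u-v\}$ has sum $u-v$, so its stabilizer fixes $u-v$ and permutes the other three vectors. The cyclic permutations of these fix $u-v$, and the transpositions change its sign. Hence the stabilizer is $\ZZ_3$, and the orbit consists of all $48/3=16$ sets. This gives type IV.

Finally, $\PGL_2(\FF_3)$ acts on the four lines as $\mathfrak S_4$. By Proposition \ref{criterion} (2), the group $G$ and the unordered multiplicities form a complete set of topological invariants.
\end{proof}

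\subsection{Singularities and rigid resolutions}

In the type of a cyclic quotient singularity, an exponent denotes repetition.

\begin{proposition}\label{sing}
The quotients of type {\rm IV} are smooth. For the other types we have:
\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{clc}
\toprule
type & $\Sing(X)$ & $\pi_1(X)$\\
\midrule
{\rm I} & $3^{n-1}\times\frac13(1^n)$,\quad $3^{n-1}\times\frac13(1^a,2^b)$ & $1$\\
{\rm II} & $3^{n-1}\times\frac13(1^n)$ & $\ZZ_3$\\
{\rm III} & $3^{n-1}\times\frac13(1^{a+b},2^c)$ & $\ZZ_3$\\
{\rm V} & $2^{n-1}\times\frac14(1^n)$,\quad $2^{n-1}\times\frac14(1^a,3^b)$,\quad $(4^{n-1}-2^{n-1})\times\frac12(1^n)$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
The singularities of $X_{n,d}$ have type $\frac1m(1^n)$ with $m\mid d$, and $m=d$ occurs.
\end{proposition}

\begin{proof}
The last sentence is clear. For types I--IV, exactly $4-|\Sigma|$ of the four subgroups of order $3$ of $Q$ act without eigenvalue $1$. Each of them has $3^n$ fixed points, and these form $Q$-orbits of length $3$. The weights are the values of the characters on a generator.

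For type V, the group $Q$ consists of the matrices $(\xi\Id_a,\eta\Id_b)$ with $\xi,\eta\in\mu_4$ and $\xi^2=\eta^2$. The elements $(i,i)$ and $(i,-i)$ each have $2^n$ fixed points, in orbits of length $2$. The two sets are disjoint because stabilizers are cyclic. The other $4^n-2^{n+1}$ fixed points of $-\Id$ form orbits of length $4$.

By Armstrong's theorem \cite{Arm}, $\pi_1(X)$ is the quotient of $\Gamma$ by the subgroup generated by the elements with a fixed point. If $g\in Q$ has no eigenvalue $1$, every lift of $g$ has a fixed point. So in the singular cases this subgroup contains $\Lambda$, and $\pi_1(X)$ is the quotient of $Q$ by the subgroup generated by the stabilizers.
\end{proof}

This proves part (2) of Theorem \ref{A}.

\begin{proof}[Proof of Corollary \ref{count}]
For a fixed group, types I and V have $\lfloor n/2\rfloor$ members each, and type II has $p_3(n)$. Type III has $\sum_{j=2}^{n-1}\lfloor j/2\rfloor=\lfloor n^2/4\rfloor-\lfloor n/2\rfloor$ members. For type IV there are $\binom{n-1}{3}$ quadruples $(a,b,c,e)$, of which $\lfloor(n-1)/3\rfloor$ are fixed by rotation. So there are $c(n)$ orbits. The topological counts follow from Theorem \ref{A} (1) and Proposition \ref{criterion} (2).
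\end{proof}

The next result was proved for the singularities with $b\leq1$ which occur in \cite{BG20} and \cite{BGK}. We follow their toric approach. The reduction to the connectedness of a graph is as in \cite{Ilt}.

\begin{proposition}\label{toric}
Let $m\geq2$ and $n=a+b\geq3$, and let $U=\CC^n/\mu_m$ be the singularity $\frac1m(1^a,(m-1)^b)$. There is a projective resolution $\pi\colon\widehat U\to U$, an isomorphism away from the singular point, such that
\[
\pi_*\Theta_{\widehat U}=\Theta_U\qquad\text{and}\qquad R^1\pi_*\Theta_{\widehat U}=0 .
\]
\end{proposition}

\begin{proof}
Inverting the generator exchanges $a$ and $b$, so we assume $a\geq b$. Then $a\geq2$. Denote the standard basis of $\ZZ^n$ by $e_1,\ldots,e_a,f_1,\ldots,f_b$, and put $e:=\sum e_k$ and $f:=\sum f_l$. Then $U$ is the toric variety of the positive orthant in the lattice $N=\ZZ^n+\ZZ\frac{e-f}{m}$. Let $M=\Hom(N,\ZZ)$.

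\emph{The resolution.} If $b=0$, we take the star subdivision at $e/m$, which is smooth. If $b\geq1$, put
\[
v_j:=\frac{j\,e+(m-j)f}{m}\in N\qquad(0\leq j\leq m),
\]
and perform star subdivisions at $v_1,\ldots,v_{m-1}$, in this order. For $1\leq j\leq m-2$ the vector $v_{j+1}$ lies in the relative interior of the cone spanned by $v_j$ and all $e_k$. So the maximal cones are spanned by the following sets:
\begin{itemize}
\item all $e_k$ but one, all $f_l$, and $v_1$;
\item all $e_k$ but one, all $f_l$ but one, and $v_j,v_{j+1}$, where $1\leq j\leq m-2$;
\item all $e_k$, all $f_l$ but one, and $v_{m-1}$.
\end{itemize}
The group generated by any of these sets contains two consecutive terms of the arithmetic progression $f=v_0,v_1,\ldots,v_m=e$. Hence it contains all terms, and equals $N$. So the subdivision is smooth.

In both cases the generators of the new rays have all their coordinates in the open interval $(0,1)$. Since elements of $M$ take integer values on them, we obtain:

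\smallskip
\noindent$(\ast)$\quad If $\lambda\in M$ is non-negative on the standard basis, except possibly on one vector where its value is $-1$, then $\lambda$ is non-negative on all new rays.
\smallskip

\emph{Vector fields.} The sections of $\Theta_U$ are the invariant vector fields on $\CC^n$. They are spanned by the fields $x^\lambda\cdot x_k\partial/\partial x_k$ with $\lambda\in M$, $\lambda_k\geq-1$ and $\lambda_l\geq0$ for $l\neq k$. The field $x_k\partial/\partial x_k$ comes from the torus action, so it is regular on $\widehat U$. By $(\ast)$, the function $x^\lambda$ has no pole along an exceptional divisor. Hence every such field is regular on $\widehat U$, and $\pi_*\Theta_{\widehat U}=\Theta_U$.

\emph{Vanishing.} Let $D_\rho$ be the divisor of the ray generator $\rho$. The Euler sequence \cite[Theorem 8.1.6]{CLS} has the form
\[
0\to\hol_{\widehat U}^{\oplus r}\to\bigoplus_\rho\hol_{\widehat U}(D_\rho)\to\Theta_{\widehat U}\to0 .
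\]
Quotient singularities are rational, so $H^2(\widehat U,\hol_{\widehat U})=0$. Since $U$ is affine, it suffices to prove $H^1(\widehat U,\hol(D_\rho))=0$ for all $\rho$.

Fix $\rho$ and $\lambda\in M$. Let $S$ consist of the ray generators $w\neq\rho$ with $\lambda(w)<0$, together with $\rho$ if $\lambda(\rho)<-1$. Call two generators adjacent if they lie in a common cone. By \cite[Theorem 9.1.3]{CLS}, the weight $\lambda$ part of $H^1(\widehat U,\hol(D_\rho))$ is the reduced $H^0$ of the resulting graph on $S$. We show that this graph is connected or empty.

If $b=0$, any two generators are adjacent, because $n\geq3$. Let $b\geq1$. Since $a\geq2$, each $e_k$ is adjacent to all other generators. The same holds for each $f_l$ if $b\geq2$. So we may assume that $S$ contains none of these vectors. If $b\geq2$, then $S$ is empty by $(\ast)$.

If $b=1$, then $S$ is contained in the path $v_0=f_1,v_1,\ldots,v_{m-1}$. The function $j\mapsto\lambda(v_j)$ is affine with integer values, so it is negative on a connected part of this path. This part equals $S$, unless $\rho=v_j$ and $\lambda(v_j)=-1$ for some $j$. In that case all $\lambda(e_k)\geq0$, so $\lambda(v_m)\geq0$ and the function is strictly increasing. Thus $S=\{v_0,\ldots,v_{j-1}\}$, which is again connected or empty.
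\end{proof}

\begin{proof}[Proof of Theorem \ref{A} (3)]
By Proposition \ref{sing} we can apply Proposition \ref{toric} at each singular point. This gives a projective resolution $\widehat X\to X$. By the Leray spectral sequence, and because $G$ acts freely in codimension one,
\[
H^1(\widehat X,\Theta_{\widehat X})\simeq H^1(X,\Theta_X)\simeq H^1(Y,\Theta_Y)^G=0 .
\]
The form $\omega=(dz_1\wedge\ldots\wedge dz_n)^{\otimes d}$ trivializes $dK_X$. All eigenvalues of a non-trivial element of a stabilizer are $d$-th roots of unity different from $1$. So for $n\geq d$ the singularities are canonical by the Reid--Tai criterion \cite{Rei}, and $\kappa(\widehat X)=0$.

If $n<d$, then $X$ is $X_{n,d}$ or has type V, so it has a point of type $\frac1d(1^n)$. Along the exceptional divisor over this point, $\omega$ has order $n-d<0$. Every section of $kdK_{\widehat X}$ is a constant multiple of $\omega^{\otimes k}$, hence is zero for $k\geq1$. So $\kappa(\widehat X)=-\infty$.
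\end{proof}

\section{Free rigid diagonal actions in general}

From now on $G$ acts freely, rigidly and diagonally on $Y=E_1\times\ldots\times E_n$, with arbitrary kernels on the factors. We keep the notation $X=Y/G=T/Q$.

\subsection{Separating the two elliptic curves}

Write $Q=Q_2\times Q_3$ as the product of its Sylow subgroups. Let $\CC^n=V_3\oplus V_4\oplus V_6$, where $V_d$ is now the sum of the $n_d$ axes whose character has order $d$. For $p=2,3$ let $\nu_p$ be the endomorphism of $T$ given by the sum of the linear parts of the elements of $Q_p$. Then
\begin{align*}
\nu_2&=|Q_2|\ \text{ on }V_3, & \nu_2&=0\ \text{ on }V_4\oplus V_6,\\
\nu_3&=|Q_3|\ \text{ on }V_4, & \nu_3&=0\ \text{ on }V_3\oplus V_6 .
\end{align*}
Hence $V_d$ is the tangent space of a subtorus $S_d\subset T$. The group $Q$ acts on
\[
T_3:=T/(S_4+S_6)\qquad\text{and}\qquad T_4:=T/(S_3+S_6).
\]
We now test freeness one prime at a time, as is usual for flat manifolds (cf.\ \cite{HS}).

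\begin{proposition}\label{split}
The group $Q_3$ acts freely on $T_3$ and trivially on $T_4$, while $Q_2$ acts freely on $T_4$ and trivially on $T_3$. The induced map
\[
X\to T_3/Q_3\times T_4/Q_2
\]
is a holomorphic fibre bundle with fibre $S_6$. It is an isomorphism if $n_6=0$.
\end{proposition}

\begin{proof}
Write the action on $T$ as $z\mapsto gz+\tau(g)$. For $g\in Q$ consider the subtorus $B:=(g-1)T$, which is stable under the linear action of $Q$. The element $g$ has a fixed point if and only if $\tau(g)\in B$. Since $Q$ is abelian, $(h-1)\tau(g)=(g-1)\tau(h)\in B$ for all $h\in Q$. Therefore
\[
\nu_p\,\tau(g)\equiv|Q_p|\,\tau(g)\qquad\text{and}\qquad\ord(g)\,\tau(g)\equiv\tau(g^{\ord g})=0\pmod B .
\]
Suppose that $g\in Q_3$ has a fixed point on $T_3$, so that $\tau(g)\in B+S_4+S_6$. Applying $\nu_2$ gives $|Q_2|\tau(g)\in B$. As $\ord(g)$ is odd, $\tau(g)\in B$, and so $g=1$.

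An element of $Q_2$ acts on $T_3$ as the translation by a point $t$ with $|Q_2|t=0$. It commutes with $Q_3$, so $|Q_3|t=\nu_3t=0$. Hence $t=0$. The statements on $T_4$ are proved in the same way.

The kernel of $T/S_6\to T_3\times T_4$ is the intersection of the images of $S_3$ and $S_4$. On this intersection $\nu_p$ equals both $|Q_p|$ and $0$, for $p=2$ and for $p=3$. So it is trivial, and $T/S_6\simeq T_3\times T_4$. Since $Q$ acts freely on this torus, the bundle $T\to T/S_6$ descends to the quotients.
\end{proof}

\begin{proposition}\label{necessary}
If $Q_3\neq1$, then $n_3\geq4$ and $Q_3\simeq\ZZ_3^k$ with $k\geq2$. If $Q_2\neq1$, then $n_4\geq6$ and $Q_2\simeq\ZZ_4^a\times\ZZ_2^b$ with $a\geq2$.
\end{proposition}

\begin{proof}
An automorphism of a torus without fixed points has eigenvalue $1$. So, if $Q_3\neq1$, Proposition \ref{split} shows that $Q_3$ is the union of the kernels of the $n_3$ characters of order $3$. These have index $3$ and share the identity. Hence $n_3\geq4$, and $Q_3$ is not cyclic. Its exponent is $3$.

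Likewise, if $Q_2\neq1$, it has exponent $4$ and is the union of the kernels of $n_4$ characters of order $4$. So $n_4\geq5$. A generator of the first factor of $\ZZ_4\times\ZZ_2^b$ lies in no such kernel, and therefore $a\geq2$.

Assume that $n_4=5$, with characters $\chi_1,\ldots,\chi_5$. For $g\in Q_2$ let $f(g)\in\{1,\ldots,5\}$ be the number of $j\leq5$ with $\chi_j(g)=1$. The mean value of $f$ is $5/4$. The mean value of $f(f-1)$ is at least $20/16$, with equality only if $(\chi_j,\chi_k)\colon Q_2\to\mu_4^2$ is onto for all $j\neq k$. The non-negative function
\[
(f-1)(5-f)=5(f-1)-f(f-1)
\]
thus has mean value at most $0$. So $f$ takes only the values $1$ and $5$, and all the maps $(\chi_j,\chi_k)$ are onto. By the first property, all five characters factor through $(\chi_1,\chi_2)\colon Q_2\to\mu_4^2$. By the second, their squares are five distinct characters of order $2$. But $\mu_4^2$ has only three such characters.
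\end{proof}

\subsection{Free rigid actions on products of harmonic curves}

In this subsection $R=\ZZ[i]$ and $\theta=1-i$. Let
\[
W:=(R/\theta^3)\rtimes\mu_4\leq\Aut(\CC/\theta^3R).
\]
Its lower central series is $W\supset\theta R/\theta^3R\supset\theta^2R/\theta^3R\supset0$. Thus $W$ belongs to the variety $\mathcal V$ of groups of exponent dividing $4$ and class at most $3$ whose commutator subgroup has exponent dividing $2$.

Let $H$ be the free group of $\mathcal V$ on two generators $x,y$. Then $H^{ab}\simeq\ZZ_4^2$. The commutator subgroup is abelian and is generated by $[x,y]$, $[[x,y],x]$ and $[[x,y],y]$. Hence $|H|\leq128$. Any lift of a basis of $H^{ab}$ generates $H$, and so $\Aut(H)\to\GL_2(\ZZ_4)$ is onto.

\begin{proposition}\label{128}
Assume that $n_4>0$.
\begin{enumerate}
\item Let $g\in G$ have $2$-power order, and let its image in $Q$ have order $4$. Then $g$ acts on some harmonic factor $E_k$ as a translation of order at least $4$.
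\item The order of $G$ is divisible by $128$. If it equals $128$, then $G\simeq H$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Proposition \ref{split}, $g^2$ has no fixed point on $T_4$. The map $Y\to T_4$ factors equivariantly through the product of the harmonic factors. So $g^2$ is a non-zero translation on one of them, say $E_k$, and $\chi_k(g)=\pm1$. A map $z\mapsto-z+c$ is an involution, hence $\chi_k(g)=1$.

(2) Elements $g$ as in (1) exist. The image of $G$ in $\Aut(E_k)$ is $(R/\beta)\rtimes\mu_4$, where $R/\beta$ has an element of order $4$. So $\theta^3$ divides $\beta$, and we get a surjection $G\to W$ with linear part $\chi:=\chi_k$. Repeat this with an element $g'$ of $2$-power order such that $\chi(g')=i$. We get a second surjection $G\to W$, whose linear part $\chi'$ satisfies $\chi'(g')=1$. Then $\chi^2\neq\chi'^2$, so $(\chi,\chi')$ maps $G$ onto $\mu_4^2$.

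Let $D$ be the image of $G$ in $W\times W$. We have $|D^{ab}|\geq16$. The group $[D,D]$ consists of translations, and both projections map it onto $[W,W]$, which has order $4$. Choose $c\in[D,D]$ with first component $\theta$, and $h\in D$ with linear parts $(i,1)$. Then $[c,h]$ is the non-zero translation $(2,0)$, which lies in the kernel of the second projection. Thus $|[D,D]|\geq8$, and the $2$-group $D$ has order at least $128$.

If $|G|=128$, then $G\simeq D$ and $G^{ab}\simeq\ZZ_4^2$. So $G$ lies in $\mathcal V$ and has two generators. It is therefore a quotient of $H$, and $G\simeq H$.
\end{proof}

Let $\psi$ be one of the twelve characters of $H$ of order $4$. Choose generators $x,y$ of $H$ with $\psi(x)=1$ and $\psi(y)=i$. Let $F_\psi$ be the curve $\CC/\theta^3R$ with the action
\[
x(z)=z+1,\qquad y(z)=iz .
\]
Up to isomorphism, this is the only action of $H$ with linear part $\psi$ whose image contains a translation of order at least $4$. Indeed, the image of such an action is $(R/\theta^k)\rtimes\mu_4$ with $k\geq3$. This group has class $k$, so $k=3$. We may then assume that the curve is $\CC/\theta^3R$, that $y(z)=iz$, and that $x(z)=z+c$ with $c$ a unit of $R/\theta^3$. The four units of $R/\theta^3$ come from $\mu_4$, so a rotation makes $c=1$. In particular $F_{\overline\psi}$ is the complex conjugate of $F_\psi$.

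A \emph{half system} is a set $\Psi$ which contains exactly one character from each of the six conjugate pairs of characters of order $4$.

\begin{proposition}\label{six}
The group $H$ has order $128$. For each half system $\Psi$, its action on $Y_\Psi:=\prod_{\psi\in\Psi}F_\psi$ is free and rigid, with holonomy group $H^{ab}\simeq\ZZ_4^2$.
\end{proposition}

\begin{proof}
Rigidity and the statement on the holonomy are clear. We first show that the image of $H$ in $\Aut(Y_\Psi)$ acts freely. The elements of $[H,H]$ act as translations. Any other element has a power whose class in $H^{ab}$ has order $2$. So it suffices to show, for any pair $x,y$ of generators, that no element of $x^2[H,H]$ has a fixed point.

Conjugating factors does not affect this question. We may therefore assume that $\Psi$ contains the characters $\psi,\psi'$ with $\psi(x)=1$, $\psi'(x)=-1$ and $\psi(y)=\psi'(y)=i$. In suitable coordinates on $F_\psi\times F_{\psi'}$, obtained from the generators $(x,y)$ and $(xy^2,y)$, we have
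\[
x(z,z')=(z+1,\,-z'+1),\qquad y(z,z')=(iz,\,iz').
\]
Then $x^2$ is the translation by $(2,0)$, and $xyx^{-1}y^{-1}$ is the translation by $(\theta,\theta)$. Since $2\theta\in\theta^3R$, the group of translations by $(\lambda\theta,\lambda\theta)$ with $\lambda\in R$ is normalized by $x$ and $y$. So it contains the image of $[H,H]$. It does not contain $(2,0)$, because $2\notin\theta^3R$. Hence every element of $x^2[H,H]$ acts on $F_\psi\times F_{\psi'}$ as a non-zero translation.

By Proposition \ref{128}, the image of $H$ has order at least $128$. So $|H|=128$, and $H$ itself acts freely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If $|G|=128$, all $\chi_j$ have order $4$, and $G\simeq H$ by Proposition \ref{128}. Let $n=6$. By Proposition \ref{necessary} we have $Q=H^{ab}$. The six cyclic subgroups of order $4$ of $H^{ab}$ are the kernels of the six conjugate pairs of characters. By Proposition \ref{128} (1), each pair is represented by a factor $F_\psi$. So $Y\simeq Y_\Psi$ for a half system $\Psi$.

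All the quotients $Y_\Psi/H$ are diffeomorphic, because they differ only by conjugation of factors. By Proposition \ref{lift} and the surjectivity of $\Aut(H)\to\GL_2(\ZZ_4)$, their biholomorphism classes correspond to the orbits of $\GL_2(\ZZ_4)$ on the half systems in $\ZZ_4^2$.

Let $P=\FF_2^2\setminus\{0\}=\{w_1,w_2,w_3\}$. A half system has two elements over each $w\in P$. They differ by $2f(w)$, where $f(w)\in P\setminus\{w\}$. This defines a map $f\colon P\to P$ without fixed points. The fibre of $\ZZ_4^2\to\FF_2^2$ over $w$ is an affine plane over $\FF_2$. A half system with a given map $f$ is a choice, in each of the three planes, of one of the two lines with direction $f(w)$.

Let $\ell_j$ be the non-zero linear form on $\FF_2^2$ which vanishes on $f(w_j)$. A matrix $\Id+2C$ preserves $f$, and exchanges the two lines over $w_j$ if and only if $\ell_j(Cw_j)=1$. The three linear forms
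\[
\ell_1(Cw_1),\qquad\ell_2(Cw_2),\qquad\ell_3(Cw_1)+\ell_3(Cw_2)
\]
in $C$ are dependent only if $\ell_1=\ell_2=\ell_3$. Then $f$ would be constant and have a fixed point. So these matrices act transitively on the eight half systems with a given $f$.

The orbits thus correspond to the maps $f$ without fixed points, up to conjugation by $\GL_2(\FF_2)=\mathfrak S_3$. There are two classes: the two $3$-cycles, and the six maps which are not bijective.
\end{proof}

\subsection{The acting groups}

We shall use one more construction. Given a free action of $G$ and a character $\chi$ of order $d\in\{3,4,6\}$, we can \emph{add a linear factor}: the curve $\CC/\ZZ[\zeta_d]$ with the action $g(z)=\chi(g)z$. The action stays free. In all constructions below the linear parts have order at least $3$, so rigidity is achieved by Remark \ref{basic} (2).

\begin{lemma}\label{Nchi}
Let $\chi$ be a character of order $d\in\{3,4,6\}$ of a finite group $G$. An element $g$ is a non-zero translation in some action of $G$ on an elliptic curve with linear part $\chi$ if and only if $g\in\ker\chi\setminus N_\chi$.
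\end{lemma}

\begin{proof}
In such an action the elements of $\ker\chi$ are translations, and any other element $h$ is a rotation of order $\ord\chi(h)$. So $N_\chi$ acts trivially.

Conversely, $N_\chi$ is normal in $G$, and $A:=\ker\chi/N_\chi$ is abelian. An element $t\in G/N_\chi$ with $\chi(t)=\zeta_d$ has order $d$, so $G/N_\chi=A\rtimes\langle t\rangle$. Let $p$ be a prime divisor of $d$ and $s=t^{d/p}$. Then $(as)^p=1$ for all $a\in A$, which means that $1+s+\ldots+s^{p-1}$ annihilates $A$. For $d=3$ and $d=4$ this is the $d$-th cyclotomic polynomial in $t$. For $d=6$, the elements $1+t^3$ and $1+t^2+t^4$ annihilate $A$, and hence so does $1-t+t^2$.

Thus $A$ is a finite module over $R=\ZZ[\zeta_d]$, and so a direct sum of modules $R/\beta$. If $g$ has a non-zero image in $A$, we project to a summand in which it stays non-zero. This gives the required action $G\to(R/\beta)\rtimes\mu_d\leq\Aut(\CC/\beta R)$.
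\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We have two basic free actions: that of $\ZZ_3^2$ on four Fermat curves (type IV, first found in \cite{BC}), and that of $H$ on six harmonic curves.

(1) If $n_3+n_6>0$ then $Q_3\neq1$, and if $n_4+n_6>0$ then $Q_2\neq1$. So the conditions are necessary by Proposition \ref{necessary}. Every admissible triple is obtained by adding linear factors to one of the basic actions, or to the action of $\ZZ_3^2\times H$ on their product.

(2) Necessity is again Proposition \ref{necessary}. For existence we may treat $3$-groups and $2$-groups separately and then take products. Let $(P,B)$ be $(\ZZ_3^k,\ZZ_3^2)$ with $k\geq2$, or $(\ZZ_4^a,H)$ with $a\geq2$. The surjections $\varphi_1,\ldots,\varphi_r\colon P\to B^{ab}$ together embed $P$ in $(B^{ab})^r$. Let $G\leq B^r$ be the preimage of $P$. It acts freely on the product of $r$ copies of the basic action. It maps onto each factor $B$, so the linear parts keep their orders. The holonomy group is $P$.

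It remains to add factors $\ZZ_2$. Let $G$ act freely with holonomy group $Q$, and let $\psi$ be a linear part of order $4$. Let $G\times\ZZ_2$ act on the given product through $G$, and on two further copies of $\CC/\ZZ[i]$ by
\[
(g,\epsilon)(z,z')=\Big((-1)^\epsilon\psi(g)z,\ \psi(g)z'+\epsilon\,\frac{1+i}{2}\Big).
\]
This action is free, and its holonomy group is $Q\times\ZZ_2$.

(3) Let $\mathcal N_3$ and $\mathcal N_4$ be the sets of norms of non-zero elements of $\ZZ[\zeta_3]$ and $\ZZ[i]$. These are the numbers $r$ and $s$ of the statement. A positive integer lies in $\mathcal N_3$, in $\mathcal N_4$ or in $\mathcal N_3\mathcal N_4$ exactly if all primes congruent to $-1$ modulo $3$, $4$ or $12$, respectively, occur in it with even exponent.

We have $|G|=|Q|\cdot|K_0|$. Filter $K_0\subset Y$ by its intersections with the subgroups $E_1\times\ldots\times E_j$. The $j$-th subquotient embeds in $E_j$ as a subgroup stable under $\chi_j(G)$. So its order lies in $\mathcal N_3$ if $E_j$ is the Fermat curve, and in $\mathcal N_4$ otherwise. Since $3\in\mathcal N_3$ and $2\in\mathcal N_4$, part (1) shows that $|G|$ lies in $\mathcal N_3$ if $n_4=0$, in $\mathcal N_4$ if $n_3=0$, and in $\mathcal N_3\mathcal N_4$ otherwise. By Propositions \ref{necessary} and \ref{128}, $|G|$ is divisible by $9$, $128$ and $1152$ in these three cases. Dividing by these numbers preserves the respective parity conditions. So $|G|$ has the stated form.

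Conversely, let $B$ be one of the two basic groups, and $\chi$ one of its linear parts, of order $d$. Let $0\neq\beta\in R=\ZZ[\zeta_d]$. The group $(R/\beta)\rtimes_\chi B$ acts on the basic product through $B$, and on the further factor $\CC/\beta R$ by $(a,g)(z)=\chi(g)z+a$. This action is free. It realizes the orders $9r$ and $128s$, and products realize $1152rs$.

(4) An action is free if and only if no element of prime order has a fixed point. So the criterion follows from Remark \ref{basic} and Lemma \ref{Nchi}; for sufficiency, take one factor for each element of prime order.

Now let $|G|$ be odd. If $G$ occurs, all $\chi_j$ have order $3$. Then $G$ is a subdirect product of the stated kind by \eqref{shape}, and it maps onto $\ZZ_3^2$ by (2). Conversely, such a subdirect product has a faithful diagonal action with linear parts of order $3$. For each surjection $G\to\ZZ_3^2$ add the four factors of the basic action. Let $g\neq1$. If $g$ lies in the kernel of every character of order $3$, it acts as a non-zero translation. Otherwise $\chi(g)\neq1$ for some $\chi$ of order $3$. Since $G$ maps onto $\ZZ_3^2$, this character is a component of a surjection $G\to\ZZ_3^2$, and $g$ has no fixed point on the corresponding four factors.
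\end{proof}

\begin{rem}\label{many}
There are at least $3^{n^2/8-O(n\log n)}$ pairwise non-homeomorphic quotients by free rigid diagonal actions in dimension $n$. To see this, put $k=\lfloor n/8\rfloor$ and $m=n-4k$. Let $G=\ZZ_3^{2k}$ act on the product of $k$ copies of the basic action of $\ZZ_3^2$. Fix one character in each of the $(9^k-1)/2$ non-trivial conjugate pairs, including those which already occur. Add $m$ linear factors with any of these characters.

By Proposition \ref{lift}, two $m$-tuples give homeomorphic quotients only if an automorphism of $G$ matches their multisets of $n$ conjugate pairs. Such an automorphism is determined by the images of a fixed basis chosen among the first $4k$ characters. So each homeomorphism class contains at most $(2n)^{2k}\,m!$ of the $\big((9^k-1)/2\big)^m$ tuples, and the bound follows.
\end{rem}

\end{document}
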